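\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{definition}{DEFINITION}
\newtheorem{lemma}{LEMMA}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pf}{\noindent\textit{Proof.}~~}
\newcommand{\heading}[1]{\section*{\centering\small #1}}

\begin{document}
\begin{center}
\textbf{\large Edge Maps Preserving Rigidity Circuits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Brigitte and Herman Servatius asked for the least $k_d$ such that a graph is determined by its $d$-dimensional rigidity matroid whenever that matroid is $k_d$-connected. It is shown that $k_d$ has order $d^2$, where the best previous bound was $O(d^4)$. The proof rests on a new condition for rigidity: a graph is rigid in $\RR^d$ if disconnecting it costs at least $200d^2$, where a vertex costs $d$ and an edge costs $1$.

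\heading{1. INTRODUCTION}

In 1933, Whitney [15] showed that a 3-connected graph is determined by its circuits. In 1977, J.~H.~Sanders and D.~Sanders [11] strengthened this by pulling back the star of a vertex along an edge map, showing that the result is either a star or a cut, and excluding the cut. The circuits of a graph $G$ are those of $\cR_1(G)$, the first of the generic rigidity matroids $\cR_d(G)$. In 2006, Brigitte and Herman Servatius asked whether there is an integer $k_d$, and what the least one is, such that $\cR_d(G)$ determines $G$ whenever $\cR_d(G)$ is $k_d$-connected (see [7]). Whitney's theorem gives $k_1=3$. In 2013, Jord\'an and Kaszanitzky [7] proved $k_2\le 11$, and related matroids were treated in [3]. In 2024, Garamv\"olgyi [1] proved, using a theorem of Vill\'anyi [13], that vertex connectivity of order $d^3$ suffices. A separating set of $s$ vertices gives a matroid separation of order about $ds$, so this yields $k_d=O(d^4)$.

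In this paper we determine the order of $k_d$, though not its exact value, by proving
\[
(d-1)(d-2)+2\ \le\ k_d\ \le\ 400d^2+2d+2\qquad(d\ge3).
\]
Like [11], we pull back stars, and we use its star criterion (Theorem 1 below). The inverse image of a star is either a star, or a set whose removal leaves a graph that is not rigid. To exclude the second possibility we show that a nonrigid graph always has a cheap cut made of vertices and edges. Such mixed cuts were used in the plane by Jackson and Jord\'an [5]. Vill\'anyi's theorem gives a cut of fewer than $d(d+1)$ vertices, and this may cost order $d^3$ where we need order $d^2$. Graphs with large cliques, which cause the difficulty, were recently studied for $d=3$ in [6]. We borrow the use of the closure, and the gain of one unit of rank at a generic vertex, from [13]. Placing many vertices at a few points is a standard device (see [9]), and inequality (5) below is a variant of the sampling lemma of [8].

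The following example, a higher-dimensional form of the rings of $K_5$'s considered in [2], shows that order $d^2$ is needed. Put $D=\binom{d+1}2$. Arrange $2D$ large complete graphs in a ring, so that consecutive ones share a \emph{hinge} of $d-1$ vertices, the hinges are disjoint, and no other vertices are shared. Call this graph $G_d$. In each of two opposite members of the ring choose a vertex that is in no hinge, and identify these two vertices to obtain $G'_d$. Theorem 5 shows that $G_d$ and $G'_d$ have the same, highly connected, matroid.

All graphs are finite and simple, and those whose matroids are compared have no isolated vertices. Matroid connectivity means vertical connectivity. Thus a matroid on $E$ with rank function $r$ is \emph{$\kappa$-connected} if $r(E)\ge\kappa$ and
\[
r(X)+r(Y)-r(E)\ge\kappa-1
\]
for every partition of $E$ into two nonspanning sets $X$ and $Y$.

\heading{2. THEOREMS AND PROOFS}

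The bounds on $k_d$ are collected in Theorem 6. The upper bound comes from Theorems 1 through 4, and the lower bound from Theorem 5.

Place the vertices of $G$ at points $p_v\in\RR^d$ with algebraically independent coordinates. A \emph{motion} is a family of vectors $y_v\in\RR^d$ satisfying
\[
\langle y_u-y_v,\,p_u-p_v\rangle=0
\]
for every edge $uv$. The matroid $\cR_d(G)$ is the linear matroid of these equations, and $r$ is its rank function. A \emph{trivial field} is a map $M(x)=Ax+b$ with $A$ skew-symmetric. These form a space of dimension $D$ and satisfy $\langle M(x)-M(x'),x-x'\rangle=0$. A graph on $n>d$ vertices is \emph{rigid} if every motion is the restriction of a trivial field, that is, if its rank is $dn-D$. Deleting the edges at a vertex of degree $j$ lowers the rank by at least $\min(j,d)$, and if $j\le d$ then deleting any one of them lowers the rank by 1. In particular, stars are independent.

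The \emph{closure} of $G$ is obtained by joining every pair of vertices whose equation holds for all motions. It is complete exactly when $G$ is rigid. Let $\Gamma$ be \emph{closed}, that is, equal to its closure, and let $K$ be a maximal clique of $\Gamma$ with more than $d$ vertices. Each motion agrees on $K$ with a unique trivial field $M_K$. By the maximality of $K$,
\begin{equation}
\text{for each vertex $z\notin K$, some motion has } y_z\ne M_K(p_z).
\end{equation}
An edge $uz$ with $u\in K$ gives $\langle M_K(p_z)-y_z,\,p_u-p_z\rangle=0$. Hence a vertex outside $K$ has fewer than $d$ neighbors in $K$.

We use two known results on connectivity. Every $d(d+1)$-connected graph is rigid (Vill\'anyi [13]). Every graph with $n\ge1$ vertices and at least $2kn$ edges has a $k$-connected subgraph (Mader [10]). We also use the following criterion.

\begin{theorem}[{[11, Theorem 1]}]
Suppose neither of two graphs has an isolated vertex and the first has no isolated edge. A bijection between their edge sets that takes each star of the first onto a star of the second is induced by a vertex isomorphism.
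\end{theorem}

Let $\cU$ be a finite set, let $R$ be a set of vertices, and let $J\subseteq\cU\times R$. A \emph{lifting} of $J$ consists of affine functions $\varphi_K:\RR^d\to\RR$ for $K\in\cU$ and numbers $h_z$ for $z\in R$, such that $\varphi_K(p_z)=h_z$ for all $(K,z)\in J$. Whiteley [14] proved that these equations are linearly independent if and only if
\begin{equation}
|J'|\le |R(J')|+(d+1)(|\cU(J')|-1)
\end{equation}
for every nonempty $J'\subseteq J$. Here $\cU(J')$ and $R(J')$ are the projections of $J'$.

Write $\overline J$ for the set of pairs $(K,z)$ such that $\varphi_K(p_z)=h_z$ in every lifting of $J$. Put $K$ and $K'$ in the same \emph{cluster} of $J$ if $\varphi_K=\varphi_{K'}$ in every lifting. A set $Q\subseteq\cU$ is \emph{joined} to $z$ if $(K,z)\in J$ for some $K\in Q$. For a partition $\cQ$ of $\cU$, let $c_J(\cQ)$ be the number of joined pairs $(Q,z)$ with $Q\in\cQ$.

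\begin{lemma}
Let $\cQ^*$ be the common refinement of $\cQ$ and the partition into clusters of $J$. Then
\[
c_J(\cQ^*)\le c_J(\cQ)+(d+1)(|\cQ^*|-|\cQ|).
\]
\end{lemma}

\pf Let a class of $\cQ$ be divided into $s$ pieces, and let $J^*$ be the set of joined pairs (piece, $z$). It is enough to show that $|J^*|\le|R(J^*)|+(d+1)(s-1)$. If not, take a minimal $J'\subseteq J^*$ violating (2). It involves at least two pieces. On removing one pair from $J'$ we obtain independent equations, whose number is the right side of (2). Their solutions, in the unknowns belonging to $J'$, therefore form a space of dimension $d+1$. This space consists of the solutions in which all the affine functions are equal. Since each lifting of $J$ gives a lifting of $J^*$, two pieces lie in the same cluster, a contradiction.

\medskip
The next theorem limits the number of edges that can leave the maximal cliques of a closed graph. Put $B=10d$ and $\ell=2d+1$, and write $x^+=\max(x,0)$.

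\begin{theorem}
Let $\Gamma$ be closed and let $\cK$ be a nonempty family of maximal cliques, each with more than $d$ vertices. Let $L$ and $R$ be disjoint sets of vertices. For each $u\in L$ let there be given a clique $K(u)\in\cK$ containing $u$, and a set $Z(u)\subseteq R-K(u)$ of at most $d$ neighbors of $u$. For $K\in\cK$ and $z\in R$ put
\[
w(K,z)=\begin{cases}B&\text{if } z\in K,\\ |\{u\in L: K(u)=K,\ z\in Z(u)\}|&\text{otherwise,}\end{cases}
\]
and put $w(P,z)=\sum_{K\in P}w(K,z)$ for $P\subseteq\cK$. Then
\[
\sum_{z\in R}(w(\cK,z)-B)^+\le B\ell(|\cK|-1).
\]
\end{theorem}

\pf Suppose not. Let $\cU\subseteq\cK$ be a minimal nonempty family for which the corresponding inequality fails, and put $N=|\cU|$. Since $w(K,z)\le B$ always, $N\ge2$. Discard each $z$ with $w(\cU,z)\le B$ from $R$ and from the sets $Z(u)$. Then discard each $u$ for which $K(u)\notin\cU$ or $Z(u)$ is empty. For every partition $\cP$ of $\cU$ we now have
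\begin{equation}
\sum_{z\in R}\sum_{P\in\cP}\min(B,w(P,z))\ \ge\ B|R|+B\ell(|\cP|-1).
\end{equation}
This is clear if $|\cP|=1$. Otherwise the left side equals
\[
\sum_z w(\cU,z)-\sum_P\sum_z(w(P,z)-B)^+,
\]
which by minimality exceeds $B|R|+B\ell(N-1)-B\ell(N-|\cP|)$.

Call $(u,z)$ a \emph{contact} if $z\in Z(u)$, and call $(K(u),z)$ its \emph{incidence}. For $S\subseteq L$, let $I(S)$ be the set of incidences of the contacts $(u,z)$ with $u\in S$. Put
\[
J_0=\{(K,z)\in\cU\times R:z\in K\},
\]
and let $\nu$ be the number of vertices of $R$ lying in no member of $\cU$.

Each coordinate of a motion of $\Gamma$ gives a lifting of $J_0$. So by (1) the clusters of $J_0$ are singletons, and Lemma 1 with $\cQ=\{\cU\}$ gives $|J_0|\le|R|-\nu+(d+1)(N-1)$. For the partition into singletons, the left side of (3) is at most $B|J_0|+d|L|$. It follows that
\begin{equation}
|L|\ge10\,(\nu+d(N-1))>0 .
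\end{equation}
We contradict (4) in three steps.

\medskip\noindent\textit{Step 1. Let $J_0\subseteq J=\overline J\ne\cU\times R$. Let $S$ contain each vertex of $L$ independently with probability $\pi=1/(5d)$. Then some pair $e\notin J$ lies in $\overline{J\cup I(S)}$ with probability at least $1/2$.}

Let $\cP$ be the partition into clusters of $J$, and put
\[
\Delta=|R|-c_J(\cP)+\ell(|\cP|-1).
\]
Lemma 1 gives $\Delta\ge d(|\cP|-1)$. If $|\cP|=1$ then $c_J(\cP)<|R|$, because $\overline J=J\ne\cU\times R$. So $\Delta>0$ in both cases. In (3), a joined pair $(P,z)$ contributes at most $B$. For any other pair, $w(P,z)$ counts contacts with incidence outside $J$. Hence there are at least $B\Delta=2\Delta/\pi$ such contacts.

For $S\subseteq L$, and for $\cQ$ ranging over the partitions refined by $\cP$, put
\[
v_S(\cQ)=c_{J\cup I(S)}(\cQ)-\ell|\cQ|,\qquad g(S)=\min_{\cQ}v_S(\cQ).
\]
Let $\cQ^*$ be formed from $\cQ$ using the clusters of $J\cup I(S)$. It too is refined by $\cP$, and Lemma 1 gives
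\[
v_S(\cQ^*)\le v_S(\cQ)-d(|\cQ^*|-|\cQ|).
\]
In particular $g(\emptyset)=c_J(\cP)-\ell|\cP|$. The partition with one class gives $g(S)\le|R|-\ell$. Thus $g(S)-g(\emptyset)\le\Delta$ for every $S$.

Let $j(u,S)$ be the number of $z\in Z(u)$ with $(K(u),z)\notin\overline{J\cup I(S)}$. We claim that
\[
g(S\cup\{u\})-g(S)\ge j(u,S)\qquad(u\notin S).
\]
Let $\cQ$ attain $g(S\cup\{u\})$. If $\cQ^*\ne\cQ$, then
\[
g(S\cup\{u\})\ge v_S(\cQ)\ge g(S)+d\ge g(S)+j(u,S).
\]
If $\cQ^*=\cQ$, the class containing $K(u)$ lies in one cluster of $J\cup I(S)$. It is therefore not joined by $J\cup I(S)$ to any $z$ counted by $j(u,S)$. So $v_{S\cup\{u\}}(\cQ)\ge v_S(\cQ)+j(u,S)$, and the claim follows.

Let $S_t$ contain each vertex of $L$ independently with probability $t$. Since $j(u,S)$ does not increase as $S$ grows, for $t\le\pi$ we have
\[
\frac{d}{dt}\,\mathbb E\,g(S_t)=\sum_{u\in L}\mathbb E\,[g(S_t\cup\{u\})-g(S_t-\{u\})]\ge\sum_{u\in L}\mathbb E\,j(u,S_\pi).
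\]
Integrating from $0$ to $\pi$ gives
\begin{equation}
\sum_{u\in L}\mathbb E\,j(u,S_\pi)\le\Delta/\pi .
\end{equation}
So among the at least $2\Delta/\pi$ contacts with incidence outside $J$, there is one whose incidence misses $\overline{J\cup I(S_\pi)}$ with probability at most $1/2$. This completes Step 1.

\medskip
Starting from $J^0=\overline{J_0}$, apply Step 1 repeatedly to obtain pairs $e_1,\dots,e_T$ and sets $J^t=\overline{J^{t-1}\cup\{e_t\}}$, ending with $J^T=\cU\times R$. This sequence is now fixed. Each pair lowers the dimension of the space of liftings. That dimension starts at no more than $(d+1)N+\nu$ and never falls below $d+1$. By (4),
\begin{equation}
T\le\nu+(d+1)(N-1)\le|L|/5 .
\end{equation}

Take as unknowns a trivial field $M_K$ for each $K\in\cU$ and a vector $y_z$ for each $z\in R$. The \emph{pin equation} of $(K,z)$ is $M_K(p_z)=y_z$. If the pin equations of a set $J$ hold, then so do those of $\overline J$, since each coordinate of the unknowns is a lifting of $J$. The \emph{bar equations} of a vertex $u\in L$, placed at a point $x$, are
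\[
\langle M_{K(u)}(p_z)-y_z,\ x-p_z\rangle=0\qquad(z\in Z(u)).
\]
Let $\Sigma_0$ be the solution space of all the pin equations of $\cU\times R$. For $S\subseteq L$, let $\Sigma(S)$ be the solution space of the pin equations of $J_0$ together with the bar equations of each $u\in S$, placed at $p_u$.

\medskip\noindent\textit{Step 2. For every $S\subseteq L$ we have $\dim\Sigma(S)\ge\dim\Sigma_0+|L-S|$.}

Since $\Sigma_0\subseteq\Sigma(L)$, it is enough to show that $\Sigma(S\cup\{u\})\ne\Sigma(S)$ whenever $u\notin S$. Choose $z\in Z(u)$. Every motion of $\Gamma$ gives an element of $\Sigma(S)$, so by (1) some element has $M_{K(u)}(p_z)\ne y_z$. The equations defining $\Sigma(S)$ have coefficients in the field generated by the coordinates of the vertices other than $u$. We may therefore choose this element with entries in that field. The coordinates of $p_u$ are algebraically independent over the field, so the element violates the bar equation of $u$ and $z$.

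\medskip\noindent\textit{Step 3. A special position.}

Give the vertices of $L$ independent uniform colors from $1,\dots,5d$. Let $C_i$ be the set of vertices of color $i$, and put $S=C_1\cup\dots\cup C_{4d}$. Say that a color $i\le4d$ is \emph{good for $t$} if $e_t\in\overline{J^{t-1}\cup I(C_i)}$. Say that $t$ \emph{fails} if fewer than $d$ colors are good for it. Let $F$ be the number of failing $t$.

Choose points $a_1,\dots,a_{4d}$ which, together with the points $p_z$ for $z\in R$, are in general position. Define $\Sigma'$ in the same way as $\Sigma(S)$, but with each $u\in C_i$ placed at $a_i$. Specializing the positions cannot raise the rank of the equations, so $\dim\Sigma'\ge\dim\Sigma(S)$.

Take an element of $\Sigma'$ that satisfies the pin equation of $e_t$ for every failing $t$. We show by induction on $t$ that it satisfies the pin equations of $J^t$. This is true for $t=0$. Assume it for $t-1$. For $i\le 4d$ put
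\[
\varphi_K(x)=\langle M_K(a_i),a_i-x\rangle,\qquad h_z=\langle y_z,a_i-p_z\rangle .
\]
Then
\[
\varphi_K(p_z)-h_z=\langle M_K(p_z)-y_z,\ a_i-p_z\rangle ,
\]
so this is a lifting of $J^{t-1}\cup I(C_i)$. Write $e_t=(K,z)$. If $t$ does not fail, then $M_K(p_z)-y_z$ is orthogonal to $d$ linearly independent vectors $a_i-p_z$, and so is zero. Thus the pin equation of $e_t$ holds in either case, and the induction is complete.

The element therefore lies in $\Sigma_0$. Each pin equation consists of $d$ scalar equations, so $\dim\Sigma'\le\dim\Sigma_0+dF$. By Step 2,
\begin{equation}
|L-S|\le dF\quad\text{for every coloring.}
\end{equation}

Fix $t$. By Step 1 each color $i\le4d$ is good with probability at least $1/2$, and this event is increasing in $C_i$. Given $C_i$, another class $C_{i'}$ contains each vertex of $L-C_i$ independently with probability $1/(5d-1)$. So the conditional probability that $i'$ is good is a nonincreasing function of $C_i$. By Harris's inequality [4], an increasing and a decreasing function of independent variables have covariance at most zero. Hence the events that $i$ and $i'$ are good have covariance at most zero.

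The number of good colors thus has mean at least $2d$ and variance at most $d$. By Chebyshev's inequality, $t$ fails with probability at most $d/(d+1)^2$. Taking expectations in (7) and using (6), we obtain
\[
\frac{|L|}5\le\frac{d^2}{(d+1)^2}\,T\le\frac{d^2}{(d+1)^2}\cdot\frac{|L|}5 .
\]
This contradicts $|L|>0$ and proves the theorem.

\begin{definition}
A graph $G$ is $m$-mixed-connected if it has more than $m$ vertices, and $G-S-F$ is connected for every set $S$ of vertices and set $F$ of edges with $d|S|+|F|<m$.
\end{definition}

Such a graph has minimum degree at least $m$. Deleting a vertex leaves it $(m-d)$-mixed-connected, and deleting an edge leaves it $(m-1)$-mixed-connected. From now on put $m_0=200d^2$.

\begin{theorem}
Every $m_0$-mixed-connected graph is rigid in $\RR^d$.
\end{theorem}

\pf Put $k=d(d+1)$. If $d<200$ then $m_0\ge dk$, so the graph is $k$-connected and Vill\'anyi's theorem applies. Assume $d\ge200$, and suppose the closure $\Gamma$ is not complete. Note that $\Gamma$ is also $m_0$-mixed-connected.

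Call a maximal clique of $\Gamma$ with more than $k$ vertices a \emph{body}. Call a vertex \emph{free}, \emph{private} or \emph{shared} according as it lies in no body, one body or several. Let there be $N$ bodies and $n_0$ free vertices. For a private vertex $u$, let $K(u)$ be its body. Let $Z(u)$ consist of $d$ of its neighbors outside $K(u)$, or of all of them if there are fewer than $d$. Put $t=\sum_u|Z(u)|$. Let $s$ be the number of pairs consisting of a body and a shared vertex in it, and put $\tau=t+ds$.

Each body $K$ contributes at least $m_0$ to $\tau$. To see this, delete the vertices of $K$ that are shared or have $|Z(u)|=d$, and delete the edges leaving $K$ from its other vertices. The cost of these deletions is the contribution of $K$. If no vertex of $K$ remains, the cost is $d|K|>dk>m_0$. If one remains, the deletions disconnect $\Gamma$. Hence
\begin{equation}
\tau\ge m_0N .
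\end{equation}

Suppose $N\ge1$. Put each private vertex in $L$ with probability $1/2$, independently, and let $R$ consist of all vertices not in $L$. For some outcome, at least $t/4$ of the pairs $(u,z)$ with $z\in Z(u)$ have $u\in L$ and $z\in R$. Apply Theorem 2 to the family of all bodies and the sets $Z(u)\cap R$. There are at most $s/2$ shared vertices, so
\[
t/4+Bs/2-Bn_0\le\sum_{z\in R}(w(\cK,z)-B)\le B\ell N .
\]
Thus $\tau\le40d(2d+1)N+40dn_0\le81d^2N+40dn_0$. With (8) this gives
\begin{equation}
\tau\le68\,dn_0 .
\end{equation}
This also holds if $N=0$, since then $\tau=0$.

We now count the edges at free vertices. Call a vertex \emph{heavy} if it is shared, or private with $|Z(u)|=d$. The number $b$ of heavy vertices is at most $\tau/d$. At most $t$ edges join a free vertex to a private vertex that is not heavy.

The edges having a free end contain no $k$-connected subgraph. Such a subgraph would be rigid, so its vertices would lie in a body. By Mader's theorem, at most $2k(n_0+b)$ edges join a free vertex to a free or heavy vertex, and at most $2kn_0$ join two free vertices. Summing the degrees of the free vertices and using (9), we get
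\[
200d^2n_0\le t+4kn_0+2kb\le(2d+3)\tau+4kn_0\le(140d^2+208d)\,n_0 .
\]
Hence $n_0=0$. Then (8) and (9) give $N=0$, so $\Gamma$ has no vertices, a contradiction.

\begin{theorem}
Let $G$ have no isolated vertices, and let $\kappa\ge2$.

(a) If $\cR_d(G)$ is $\kappa$-connected, then $G$ is $(\kappa-1)$-mixed-connected.

(b) If $G$ is $(m_0+\kappa+d)$-mixed-connected, then $\cR_d(G)$ is $\kappa$-connected.
\end{theorem}

\pf For a partition $(X,Y)$ of the edge set $E$, write
\[
\lambda(X,Y)=r(X)+r(Y)-r(E).
\]
This is the dimension of the intersection of the spaces spanned by the equations of $X$ and of $Y$.

(a) Let $X$ be a star. It is independent, and its complement $Y$ is nonspanning. If $X$ spans, then $|X|=r(E)\ge\kappa$. Otherwise $\kappa-1\le\lambda(X,Y)\le|X|-1$. So every degree is at least $\kappa$, and $G$ has more than $\kappa$ vertices.

Suppose $G-S-F$ is disconnected. Divide its vertices into nonempty sets $V_1$ and $V_2$ such that the edges $e_1,\dots,e_q$ of $G$ between them all lie in $F$. Let $X_0$ consist of the edges meeting $V_1$ but not $V_2$. Put $X_j=X_0\cup\{e_1,\dots,e_j\}$ and $Y_j=E-X_j$. The spans of $X_0$ and $Y_q$ meet only in equations involving the vertices of $S$. Hence
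\[
\lambda(X_j,Y_j)\le d|S|+|F|\qquad(0\le j\le q).
\]
Each of $X_0$ and $Y_q$ misses a vertex and so is nonspanning. Take the largest $j$ for which $X_j$ is nonspanning. If $Y_j$ is nonspanning, then $\lambda(X_j,Y_j)\ge\kappa-1$. If $Y_j$ spans, then $j<q$ and $X_{j+1}$ spans, so $\lambda(X_j,Y_j)=r(X_j)\ge r(E)-1\ge\kappa-1$. In both cases $d|S|+|F|\ge\kappa-1$.

(b) The rank is at least $\kappa$ because stars are independent. Let $(X,Y)$ be a partition into nonspanning sets. Both are nonempty and $G$ is connected, so some vertex $v$ meets both. If $v$ meets at least $d$ edges of each set, delete $v$, at cost $d$. Otherwise delete one edge at $v$ from a set that has fewer than $d$ edges there, at cost 1. Repeat this until the total cost first reaches or exceeds $\kappa-1$.

The total cost stays below $\kappa+d$, so by Theorem 3 every graph that occurs is rigid. A vertex deletion therefore lowers $r(E)$ by exactly $d$, and lowers each of $r(X)$ and $r(Y)$ by at least $d$. An edge deletion leaves $r(E)$ unchanged and lowers one of $r(X)$ and $r(Y)$ by 1. Thus both sets remain nonspanning, so the process can be continued, and each deletion lowers $\lambda$ by at least its cost. Since $\lambda$ is never negative, its initial value is at least $\kappa-1$.

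\begin{theorem}
Let $d\ge3$, and let the complete graphs forming $G_d$ be sufficiently large. Then $\cR_d(G_d)=\cR_d(G'_d)$, and this matroid is $((d-1)(d-2)+1)$-connected.
\end{theorem}

\pf A motion of $G_d$ amounts to a trivial field for each member of the ring, such that consecutive fields agree on their hinge. The trivial fields vanishing on a hinge are the multiples of the rotation about it. Rotations about flats of codimension two span all trivial fields. So, choosing generic hinges one at a time, we see that the rotations about any $D$ of our hinges form a basis.

Let $u$ and $v$ be the two vertices to be identified. Each of the two arcs of the ring between them has $D$ hinges. Hence the difference between the fields at $u$ and at $v$ can be any trivial field. The space of admissible fields depends only on the positions of the hinges. Placing $u$ and $v$ at the same generic point therefore does not change the dimension of the space of motions, and the condition $y_u=y_v$ then lowers it by exactly $d$. Since $G'_d$ has one vertex fewer than $G_d$, the two graphs have the same rank.

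For either graph, take the Zariski closure over $\mathbb C$ of the set of vectors of squared edge lengths of all its placements. This variety is irreducible. The equations for a motion are, up to a factor 2, the rows of the Jacobian of the squared lengths. So the rank of an edge set is the dimension of the corresponding projection of the variety. The variety of $G'_d$ is contained in that of $G_d$, and they have the same dimension. They are therefore equal, and so are the matroids.

Let $(X,Y)$ partition the edges of $G_d$ into nonspanning sets. Suppose some member of the ring is spanned neither by its edges in $X$ nor by its edges in $Y$. A complete graph on more than $m$ vertices is $m$-mixed-connected. So Theorem 4(b), applied to that member, shows that the spans of $X$ and $Y$ meet in dimension at least $(d-1)(d-2)$.

Otherwise label each member by one of $X$ and $Y$ that spans it. Both labels occur, so the label changes at two hinges. The edges within these hinges lie in both spans, and they are independent because they form a graph with all degrees below $d$. Hence $\lambda(X,Y)\ge2\binom{d-1}2=(d-1)(d-2)$. Finally, the rank is at least the largest degree, which is large.

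\begin{theorem}
Let $G$ and $G'$ have no isolated vertices, and let $f$ be an isomorphism from $\cR_d(G)$ onto $\cR_d(G')$. If these matroids are $(400d^2+2d+2)$-connected, then $f$ is induced by a vertex isomorphism. Consequently, for $d\ge3$,
\[
(d-1)(d-2)+2\le k_d\le400d^2+2d+2 .
\]
\end{theorem}

\pf By Theorem 4(a) both graphs are $(2m_0+2d+1)$-mixed-connected. By Theorem 3 they are rigid. Since their ranks are equal, they have the same number $n$ of vertices.

Let $S(w)$ be the star of a vertex $w$ of $G'$. The graph $G'-w$ is $(2m_0+d+1)$-mixed-connected. So it is rigid, and by Theorem 4(b) its matroid is $(m_0+1)$-connected. Let $G_w$ be the subgraph of $G$ formed by the edges outside $f^{-1}(S(w))$ and their ends. It has the same matroid as $G'-w$, so it is rigid by Theorems 4(a) and 3. Its rank is $d(n-1)-D$, and therefore it has exactly $n-1$ vertices.

Let $v$ be the vertex of $G$ that $G_w$ misses. Then $S(v)\subseteq f^{-1}(S(w))$. Every edge of $G-v$ is spanned by the edges of the rigid graph $G_w$, while no edge of $S(w)$ is spanned by the edges of $G'-w$. Hence $f^{-1}(S(w))=S(v)$.

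Thus $f^{-1}$ takes stars onto stars. All degrees exceed 1, so Theorem 1 shows that $f^{-1}$, and with it $f$, is induced by a vertex isomorphism. The lower bound follows from Theorem 5, since $G_d$ and $G'_d$ have different numbers of vertices.

\heading{3. GENERALI\-ZATIONS}

The hypothesis of Theorem 3 has the right order. The graph $G_d$ is not rigid, and it is $(d-1)(d-2)$-mixed-connected by Theorems 4(a) and 5. A graph that remains rigid after the deletion of any vertex is globally rigid (Tanigawa [12]). So Theorems 3 and 4(a) also show that $G$ is globally rigid in $\RR^d$ whenever $\cR_d(G)$ is $(200d^2+d+1)$-connected. We have not tried to optimize these constants, and the exact value of $k_d$ remains open for $d\ge2$.

For $d=1$ it is enough that $f$ take circuits to circuits, with no hypothesis on $f^{-1}$ [11]. Our proof uses both directions when it transfers connectivity from $G'-w$ to $G_w$. We do not know whether one direction suffices for $d\ge2$.

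\heading{REFERENCES}

\begin{enumerate}
\item D. GARAMV\"OLGYI, Rigidity and reconstruction in matroids of highly connected graphs, arXiv:2410.23431 (2024).
\item D. GARAMV\"OLGYI, S. J. GORTLER, AND T. JORD\'AN, Globally rigid graphs are fully reconstructible, \textit{Forum Math. Sigma} \textbf{10} (2022), e51.
\item D. GARAMV\"OLGYI, T. JORD\'AN, AND C. KIR\'ALY, Count and cofactor matroids of highly connected graphs, arXiv:2209.06204 (2022).
\item T. E. HARRIS, A lower bound for the critical probability in a certain percolation process, \textit{Proc. Cambridge Philos. Soc.} \textbf{56} (1960), 13--20.
\item B. JACKSON AND T. JORD\'AN, A sufficient connectivity condition for generic rigidity in the plane, \textit{Discrete Appl. Math.} \textbf{157} (2009), 1965--1968.
\item B. JACKSON, T. JORD\'AN, AND S. VILL\'ANYI, Rank contributions of vertices in rigidity matroids of clique covered graphs, arXiv:2607.26266 (2026).
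\item T. JORD\'AN AND V. E. KASZANITZKY, Highly connected rigidity matroids have unique underlying graphs, \textit{European J. Combin.} \textbf{34} (2013), 240--247.
\item D. R. KARGER, P. N. KLEIN, AND R. E. TARJAN, A randomized linear-time algorithm to find minimum spanning trees, \textit{J. Assoc. Comput. Mach.} \textbf{42} (1995), 321--328.
\item M. KRIVELEVICH, A. LEW, AND P. MICHAELI, Rigid partitions: from high connectivity to random graphs, arXiv:2311.14451 (2023).
\item W. MADER, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \textit{Abh. Math. Sem. Univ. Hamburg} \textbf{37} (1972), 86--97.
\item J. H. SANDERS AND D. SANDERS, Circuit preserving edge maps, \textit{J. Combin. Theory Ser. B} \textbf{22} (1977), 91--96.
\item S. TANIGAWA, Sufficient conditions for the global rigidity of graphs, \textit{J. Combin. Theory Ser. B} \textbf{113} (2015), 123--140.
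\item S. VILL\'ANYI, Every $d(d+1)$-connected graph is globally rigid in $\RR^d$, \textit{J. Combin. Theory Ser. B} \textbf{173} (2025), 1--13.
\item W. WHITELEY, A matroid on hypergraphs, with applications in scene analysis and geometry, \textit{Discrete Comput. Geom.} \textbf{4} (1989), 75--95.
\item H. WHITNEY, 2-isomorphic graphs, \textit{Amer. J. Math.} \textbf{55} (1933), 245--254.
\end{enumerate}
\end{document}
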